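# Analysis of stochastic systems from fixed histogram bins

Claude

*Autonomous unpublished manuscript*

Drift and diffusion coefficients are commonly extracted from a time series by means of histograms, in a double limit of vanishing bin width and vanishing sampling interval. This paper shows that under detailed balance neither limit is needed. In any dimension, the sequence of visited bins at one arbitrary sampling interval determines the Langevin equation up to a change of coordinates that preserves each bin. The signs of the coordinates already suffice. For isotropic noise in two or more dimensions, three bins per axis determine both coefficients at every point. Without detailed balance, additive noise and an arbitrary drift are determined pointwise from bins of fixed size, provided arbitrarily short sampling intervals are available.

PACS numbers: 02.50.Ey, 02.50.Ga, 05.45.Tp, 02.30.Zz

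## I. INTRODUCTION

Every record of a noisy system has finite resolution, both in time and in amplitude. Siegert, Friedrich and Peinke [1] showed how to obtain the drift and diffusion coefficients of a stationary Langevin process from histograms of its transitions. Their method is exact only when the sampling interval and the bin width both tend to zero. This paper keeps the bins fixed and asks what the sequence of bin labels determines. The answer is the whole dynamics, including its behaviour inside the bins, up to an unavoidable choice of coordinates. This is proved for systems with detailed balance at any single sampling interval (Theorem 1), and for irreversible systems with additive noise (Theorem 2).

Earlier work has mostly addressed the limit in time. Finite-interval corrections are given in [2]. Identification at a fixed interval is proved in [3] for scalar diffusions and in [4] for an isotropic diffusivity in several dimensions. These results use the exact positions. The theory of rounding errors in [5] lets the bin width tend to zero. Projected Markov models [6] keep the bins fixed and recover relaxation rates and projected eigenfunctions, but not the coefficients.

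Three further lines of work are close to the present question. The arcsine law recovers the correlations of a Gaussian process from its signs [7]. For one variable in continuous time, excursion and exit times determine a diffusion through inverse spectral theory [8]. The converse problem, with a known process and an unknown partition, is treated in [9]. To my knowledge, the recovery of a general multivariate diffusion from fixed bins is new.

The proof of Theorem 1 combines the Hilbert space reconstruction familiar from reflection positivity [10] with Belishev's idea of rebuilding a manifold from the subspaces reached by waves [11]. Belishev's theorem concerns a generic class of manifolds with boundary. Here a corner of the histogram removes the need for genericity. The proof of Theorem 2 uses short-time asymptotics and the X-ray transform, as Albeverio and Marinelli [12] did for gradient drifts and exactly observed positions. Its new ingredient is the use of label patterns to force the hidden path along prescribed polygons.

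## II. BASIC RELATIONS

### A. Langevin equation and detailed balance

Consider the Itô equation in $\mathbb R^d$,

$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad a=\sigma\sigma^{T},\tag{1}$$

with generator $L=\sum b^i\partial_i+\frac12\sum a^{ij}\partial_i\partial_j$. In the notation of [1], $b=D^{(1)}$ and $a=D^{(2)}$. The noise is *additive* if $a$ is constant.

A *system* is an equation (1) with the following properties.

- The coefficients are smooth and $a(x)$ is positive definite.
- The Riemannian metric $g=a^{-1}$ is complete. This holds, for example, if $\|a(x)\|\le C(1+|x|^2)$.
- Solutions do not explode, and there is an invariant probability measure, from which $X$ is started.

The invariant density $w$ and the transition densities $p_t(x,y)$ are then smooth and positive, and $X$ is ergodic. The quantities of a second system carry a tilde.

*Detailed balance* means $b^i=(2w)^{-1}\sum_j\partial_j(wa^{ij})$. It always holds for $d=1$. Under detailed balance, $A=-2L$ is essentially self-adjoint on $C_c^\infty$ in $H=L^2(w)$, and the transition operators are $P_t=e^{-tA/2}$ [13]. The process is then determined by $g$ and the invariant measure.

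### B. Bins and labels

On the $i$-th axis fix a non-empty, locally finite set $T_i$ of thresholds. It cuts the axis into open intervals. A *face* is a product of $d$ factors, each of which is one of these intervals or a single threshold. Faces of dimension $0$, $1$ and $d$ are called *vertices*, *edges* and *bins*.

The *label* $Y_t$ is the bin containing $X_t$. For each $t$ it is defined almost surely. The *label law at interval $\tau$* is the law of $(Y_0,Y_\tau,Y_{2\tau},\dots)$. If all $T_i=\{0\}$, the labels are the signs of the coordinates. In general the label sequence is not a Markov chain.

### C. Wave equation

Let $\rho$ be the distance of the metric $g$. For a point or set $F$ write $\rho_F=\rho(\cdot,F)$, with $\rho_\emptyset=\infty$. For a non-empty open set $O$ put $O^t=\{\rho_O<t\}$. Two published facts will be used for systems with detailed balance.

**(W1)** *Finite propagation speed* [14]. If $f\in C_c^\infty$, then $\cos(s\sqrt A)f$ is supported within distance $|s|$ of the support of $f$.

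**(W2)** *Unique continuation* (Tataru [15]; see [16] for this global form). If a smooth solution of $\partial_s^2u+Au=0$ vanishes on $(-t,t)\times O$, then $u(0,\cdot)=0$ on $O^t$.

Both apply because conjugation by a smooth positive function turns $A$ into $-\Delta_g$ plus a smooth time-independent potential.

### D. Short-time transition density

Let the noise be additive, and let $\gamma_t$ be the centred Gaussian density with covariance $ta$. Define a one-form and a function by

$$\omega=\sum_i(a^{-1}b)^i\,dx^i,\qquad q=\tfrac12\big(b\cdot a^{-1}b+\operatorname{div}b\big).\tag{2}$$

Write $\bar f(x,y)$ for the mean of a function $f$ over the segment $[x,y]$. The following expansion is classical (see [17]). A proof is included because uniformity is needed for unbounded drifts.

**Lemma 1.** *Uniformly for $x,y$ in a compact set, as $t\to0$,*

$$p_t(x,y)=\gamma_t(y-x)\exp\Big(\int_{[x,y]}\omega+t\,h(x,y)-t\,\bar q(x,y)+O(t^{3/2})\Big).\tag{3}$$

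*The function $h$ is continuous, depends only on $a$ and $d\omega$, and satisfies $h(x,x)=0$.*

*Proof.* Paths that leave a large ball of radius $R$ contribute to $p_t(x,y)$ at most the exit probability times $\sup_{|z|=R,\,s\le t}p_s(z,y)$. For small $t$ the exit probability is $O(e^{-cR^2/t})$, with $c$ independent of $R$. The supremum is bounded by interior estimates for the Fokker–Planck equation. Indeed, $p_s(z,\cdot)$, extended by zero to $s\le0$, solves that equation inside the ball and has mass at most one. For large $R$ the contribution is therefore $O(t^2\gamma_t(y-x))$, and we may assume that $b$ has compact support.

Let $\beta$ be a Brownian bridge on $[0,1]$ with covariance matrix $a$, and put $\xi_s=x+s(y-x)+\sqrt t\,\beta_s$. Girsanov's formula, conditioned on the endpoint, gives

$$p_t(x,y)=\gamma_t(y-x)\,\mathbb E\exp\Big(\Theta-t\int_0^1q(\xi_s)\,ds\Big),\qquad \Theta=\int_0^1\omega(\xi_s)\circ d\xi_s .$$

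Here $\circ$ denotes the Stratonovich integral. We have $d\beta=dB-\beta_s(1-s)^{-1}ds$ with $B$ a Brownian motion, and $\int_0^1|\beta_s|(1-s)^{-1}ds$ has Gaussian tails. Hence all exponential moments of $\Theta$ are uniformly bounded. Taylor's formula gives, in every $L^p$,

$$\Theta=\int_{[x,y]}\omega+\sqrt t\,\Theta_1+t\,\Theta_2+O(t^{3/2}).$$

The term $\Theta_1$ is linear in $\beta$ and has mean zero. This proves (3) with $h=\mathbb E(\Theta_2+\frac12\Theta_1^2)$.

Adding an exact form to $\omega$ changes $\Theta$ by a constant independent of $t$, so it does not change $h$. For $x=y$ we have $\Theta_1=0$ and $\Theta_2=\sum\partial_j\omega_i(x)\int\beta^j\circ d\beta^i$. The latter changes sign under time reversal of the bridge, so its mean is zero. ∎

## III. ANALYSIS OF BINNED DATA SETS

### A. Results

A diffeomorphism that maps each bin onto itself does not change the labels. Under detailed balance this is the only ambiguity.

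**Theorem 1.** *Fix any bins and any $\tau>0$. Two systems with detailed balance have the same label law at interval $\tau$ if and only if there is a smooth diffeomorphism $\Phi$ of $\mathbb R^d$ that maps each bin onto itself and for which the process $\Phi(X)$ has the law of $\tilde X$.*

For the usual noise models the ambiguity disappears.

**Corollary 1.** *Let two systems with detailed balance have the same label law at interval $\tau$. Suppose that $a=\kappa(x)C$ and $\tilde a=\tilde\kappa(x)\tilde C$, with unknown constant matrices $C,\tilde C$ and unknown positive functions $\kappa,\tilde\kappa$. If $d=1$, suppose that these functions are constant. Then, for a vertex $v$,*

$$\Phi^i(x)=v^i+c_i(x^i-v^i),\qquad c_i>0.\tag{4}$$

*If each axis has at least two thresholds, then $a=\tilde a$ and $b=\tilde b$ everywhere.*

*Proof.* The map $\Phi$ is an isometry from $g$ to $\tilde g$. After linear changes of coordinates it is a conformal diffeomorphism of Euclidean space, or an isometry if $d=1$. Such a map is affine. For $d\ge3$ this is Liouville's theorem, and for $d=2$ it follows from the classification of the automorphisms of $\mathbb C$.

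Since $\Phi$ preserves the closures of the bins, it fixes every vertex and preserves every edge. This gives (4). A second threshold on axis $i$ forces $c_i=1$. ∎

The second theorem drops detailed balance.

**Theorem 2.** *Let all bins be bounded, as they are when the data are rounded to a lattice. Consider two systems with additive noise and arbitrary drifts. If their label laws agree for every $\tau$ in some sequence tending to zero, then $a=\tilde a$ and $b=\tilde b$ everywhere.*

Section IV shows that one interval would not suffice in Theorem 2.

### B. Proof of Theorem 1

Only the "only if" part needs proof. Assume that the label laws agree. Write $P=P_\tau$, and let $1_E$ denote multiplication by the indicator of $E$.

**Lemma 2.** *There is a bounded operator $S:H\to\tilde H$ with*

$$S1=1,\qquad S^*1=1,\qquad SP=\tilde PS,\qquad S1_U=1_US\quad\text{for every bin }U.$$

*Proof.* Let $M$ be a finite product of factors $P$ and $1_U$, and let $\tilde M$ be the corresponding product for the second system. The number $\langle1,M1\rangle$ is the probability that the labels take prescribed values at prescribed multiples of $\tau$. It therefore equals $\langle1,\tilde M1\rangle$.

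All factors are self-adjoint, so for two such products

$$\langle M1,N1\rangle=\langle1,M^*N1\rangle=\langle\tilde M1,\tilde N1\rangle .$$

Thus $M1\mapsto\tilde M1$ extends to a unitary map between the closed spans of these vectors. The spans and their orthogonal complements are invariant under all factors. Define $S$ to be this unitary map on the span and zero on its complement. ∎

Call two Borel sets *matched*, $E\sim\tilde E$, if $S1_E=1_{\tilde E}S$. Call two Borel functions matched, $f\sim\tilde f$, if $\{f<t\}\sim\{\tilde f<t\}$ for all $t$. Taking adjoints shows that the two systems play symmetric roles.

Matching is preserved by complements and by countable unions and intersections. Consequently it is preserved when one Borel function is applied to countably many matched functions. This covers sums and pointwise limits.

Since $S1=1$ and $S^*1=1$, matched sets have equal invariant probability. In particular, two matched open sets are either both empty or both non-empty.

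**Lemma 3.** *If $O\sim\tilde O$ are non-empty open sets, then $\rho_O\sim\tilde\rho_{\tilde O}$.*

*Proof.* Fix $t>0$. Let $K$ be the closed span of the ranges of $\cos(s\sqrt A)1_O$ for $|s|<t$. We first show that

$$K=L^2(O^t,w).\tag{5}$$

By (W1), $K$ is contained in the right-hand side. Let $f\in L^2(O^t,w)$ be orthogonal to $K$. Then $\cos(s\sqrt A)f$ vanishes on $O$ for $|s|<t$.

Convolve this wave in $s$ with an even mollifier supported in $(-\delta,\delta)$. The result takes values in the domain of every power of $A$, so it is a smooth solution by elliptic regularity. It vanishes on $O$ for $|s|<t-\delta$. By (W2), its value at $s=0$ vanishes on $O^{t-\delta}$. Letting $\delta\to0$ gives $f=0$, which proves (5).

The operator $P$ is injective and self-adjoint, with $A=-(2/\tau)\log P$. Hence $\cos(s\sqrt A)$ is a bounded Borel function of $P$. Both $S$ and $S^*$ intertwine such functions, and both intertwine the indicators of $O$ and $\tilde O$. It follows that $SK\subset\tilde K$ and $S^*\tilde K\subset K$. So $S$ intertwines the orthogonal projections onto $K$ and $\tilde K$. By (5), this says that $O^t\sim\tilde O^t$. ∎

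**Lemma 4.** *Let $f\sim\tilde f$ be continuous and non-negative, with zero sets $Z$ and $\tilde Z$. If $Z$ is non-empty, then so is $\tilde Z$, and $\rho_Z\sim\tilde\rho_{\tilde Z}$.*

*Proof.* The open sets $\{f<1/k\}$ and $\{\tilde f<1/k\}$ are matched and non-empty. By Lemma 3, their distance functions are matched. Closed balls are compact in both metrics, so these functions increase to $\rho_Z$ and $\tilde\rho_{\tilde Z}$ as $k\to\infty$. The limits are matched. The first is finite everywhere, so the second cannot be identically infinite. ∎

Call two points $z,\tilde z$ *partners* if $\rho_z\sim\tilde\rho_{\tilde z}$. We construct partners first on the edges at one vertex, then near that vertex, and finally everywhere.

*Step 1: a vertex and its edges.* Lemmas 2 and 3 give $\rho_U\sim\tilde\rho_U$ for every bin. The zero set of a finite sum of these functions is the intersection of the corresponding closed bins.

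Fix a vertex $v$. The closures of the $2^d$ adjacent bins intersect in $\{v\}$. The closures of the adjacent bins with $x^i>v^i$ intersect in the closed edge $E_i$ that leaves $v$ in the coordinate direction $e_i$. Lemma 4 therefore gives

$$\rho_v\sim\tilde\rho_v,\qquad \rho_{E_i}\sim\tilde\rho_{E_i}.$$

The function $\rho_v^2$ is smooth near $v$, with $\rho_v^2(v+se_i)=g_{ii}(v)s^2+O(s^3)$. So it increases strictly along $E_i$ near $v$. For small $\delta>0$, the function $\rho_{E_i}+|\rho_v-\delta|$ thus has exactly one zero $z_i$. Its matched function likewise has exactly one zero $\tilde z_i$. By Lemma 4, these points are partners.

*Step 2: a neighbourhood of the vertex.* For small $\delta$, the function $\rho_{z_i}$ is smooth near $v$. Its gradient at $v$ is $-\exp_v^{-1}(z_i)/\delta$, which tends to $-e_i/|e_i|_g$ as $\delta\to0$. Fix $\delta$ so small that these $d$ gradients are independent, in both systems.

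There is then $r>0$ such that $(\rho_{z_1},\dots,\rho_{z_d})$ is injective on $B=\{\rho_v<r\}$, and the corresponding map is injective on $\tilde B=\{\tilde\rho_v<r\}$. For $z\in B$, the function

$$|\rho_v-\rho_v(z)|+\sum_i|\rho_{z_i}-\rho_{z_i}(z)|$$

vanishes only at $z$. Its matched function has a zero by Lemma 4. Any such zero lies in $\tilde B$, so it is unique. Thus every point of $B$ has a partner in $\tilde B$, and conversely. Choose partners $(y_k,\tilde y_k)$ such that the $y_k$ are dense in $B$ and the $\tilde y_k$ are dense in $\tilde B$.

*Step 3: the whole space.* The functions $\rho_{y_k}$ separate points. To see this, suppose that they agree at $x$ and $x'$. By continuity, $\rho(x,y)=\rho(x',y)$ for all $y\in B$. If $x=v$, then $x'=v$. Otherwise choose $y\in B\setminus\{v\}$ on a minimizing geodesic from $v$ to $x$. Then

$$\rho(v,x')=\rho(v,y)+\rho(y,x').$$

Following the geodesic to $y$ and then a shortest path to $x'$ gives a minimizing curve, hence an unbroken geodesic. It has the same initial segment and length as the first geodesic. Thus $x'=x$. The same argument applies to the second system.

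For any $x$, apply Lemma 4 to

$$\sum_k2^{-k}\min\big(1,|\rho_{y_k}-\rho_{y_k}(x)|\big).$$

It follows that $x$ has a partner $\Phi(x)$, which is characterized by $\tilde\rho(\Phi(x),\tilde y_k)=\rho(x,y_k)$ for all $k$. By symmetry, $\Phi$ is a bijection.

Now let $f\sim\tilde f$ be any continuous matched pair. The function $\rho_x+|f-f(x)|$ has a zero, and so its matched function has one too. This gives

$$\tilde f(\Phi(x))=f(x).\tag{6}$$

With $f=\rho_y$, equation (6) shows that $\Phi$ preserves distances. By the Myers–Steenrod theorem [18], it is a smooth diffeomorphism carrying $g$ to $\tilde g$. With $f=\rho_U$, equation (6) shows that $\Phi$ preserves each closed bin, and hence its interior.

Finally, the Borel sets $E$ with $E\sim\Phi(E)$ form a $\sigma$-algebra that contains all balls. So $\Phi$ also carries the first invariant measure to the second. The metric and the invariant measure determine the process, which proves Theorem 1. ∎

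### C. Proof of Theorem 2

For $d=1$ the result follows from Corollary 1. Let $d\ge2$. Paths are continuous and bin boundaries have probability zero, so label probabilities depend continuously on the observation times. The two label processes therefore have the same finite-dimensional laws at all times.

*Step 1: integrals over faces.* Let $F$ be a face of dimension less than $d$, and let $J$ be the set of coordinates that are constant on $F$. Form the bins $U^-$ and $U^+$ by replacing each of these thresholds with the interval immediately below it or above it, respectively. For continuous $\varphi$,

$$\lim_{\delta\to0}\delta^{-|J|/2}\int_{U^-}\!\int_{U^+}\varphi(x,y)\,p_\delta(x,y)\,dy\,dx=c_J(a)\int_F\varphi(x,x)\,dx.\tag{7}$$

Here $c_J(a)=\mathbb E\prod_{i\in J}\max(\zeta^i,0)>0$, where $\zeta$ is centred Gaussian with covariance $a$. A vertex carries unit mass.

To prove (7), use (3) and substitute $y=x+\sqrt\delta\,\zeta$. For $i\in J$, the coordinate $x^i$ is then confined to a layer of width at most $\sqrt\delta\max(\zeta^i,0)$, with equality for small $\delta$. Dominated convergence gives the limit.

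Take faces $F_0,\dots,F_m$ of dimension less than $d$, and times $t_1,\dots,t_m>0$. Prescribe a transition $U^-\to U^+$ of duration $\delta$ at each face, with gaps $t_k$ between these transitions. By (7), the labels determine

$$I=\int_{F_0\times\dots\times F_m}w(y_0)\prod_{k=1}^mp_{t_k}(y_{k-1},y_k)\,dy\tag{8}$$

up to a positive factor that depends only on $a$ and the faces.

For two vertices $v,v'$, the limit of $-2t\log I$ as $t\to0$ is $(v'-v)\cdot a^{-1}(v'-v)$. The vertices of one bin thus determine $a$, so $a=\tilde a$. The factors now agree, and $I=\tilde I$ for all choices in (8). The case $m=0$ gives $w=\tilde w$ at every vertex.

*Step 2: the function $q$ on the edges.* Let $E_-$ and $E_+$ be two collinear edges at a vertex $v$, and put $\Lambda=E_-\cup\{v\}\cup E_+$. Parametrize $\Lambda$ by arc length $s$ in the metric $a^{-1}$, with $v=0$ and $E_+=(0,\ell)$.

In (8) take $F_0=F_m=\{v\}$ and $t_k=t/m$, and sum over the choices $F_k=E_\pm$ for $0<k<m$. Now insert (3). The integrals of $\omega$ cancel, since the path is closed and lies on a line. The Gaussian factors give the finite-dimensional law of a standard scalar Brownian bridge $\beta$ of duration $t$, up to a factor common to both systems.

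Let $m\to\infty$. The terms containing $h$ disappear because $h(x,x)=0$, and the remainders sum to $O(m^{-1/2})$. By bounded convergence,

$$\mathbb E\Big[e^{-\int_0^tq(\beta_u)\,du};\ \beta\text{ stays in }\Lambda\Big]$$

is the same for both systems. Fixing one of the faces to be $E_+$ gives the same conclusion with the extra condition $\beta_{t_1}\in E_+$. This holds first for rational $t_1/t$, and then for all $t_1$ by continuity.

Let $K_t$ be the Dirichlet heat kernel of $-\frac12\partial_s^2+q$ on $\Lambda$. By the Feynman–Kac formula, the two systems share

$$K_t(0,0)\qquad\text{and}\qquad\int_0^\ell K_{t_1}(0,s)K_{t_2}(s,0)\,ds .$$

For large $\lambda$, put $G_\lambda(s)=\int_0^\infty e^{-\lambda t}K_t(0,s)\,dt$ and $u_\lambda=G_\lambda/G_\lambda(0)$. The systems then share $\int_0^\ell u_\lambda u_\mu\,ds$. On $(0,\ell)$ we have

$$u_\lambda''=2(q+\lambda)u_\lambda,\qquad u_\lambda(0)=1,\qquad u_\lambda(\ell)=0 .$$

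By Green's identity, the Weyl function $M(\lambda)=u_\lambda'(0+)$ satisfies

$$M(\mu)-M(\lambda)=2(\lambda-\mu)\int_0^\ell u_\lambda u_\mu\,ds .$$

So $M-\tilde M$ is constant. Both functions equal $-\sqrt{2\lambda}+o(1)$ as $\lambda\to\infty$, so the constant is zero. The Borg–Marchenko theorem states that the Weyl function determines the potential (see [19]). Hence

$$V:=\tilde q-q=0\quad\text{on every closed edge.}\tag{9}$$

*Step 3: forcing the path along a polygon.* Consider a polygon $\Gamma$ with corners $z_k\in F_k$, where $z_0$ and $z_m$ are vertices. Give its $k$-th side a duration $t_k>0$ and the momentum $\pi_k=a^{-1}(z_k-z_{k-1})/t_k$. Call $\Gamma$ *admissible* if, for $0<k<m$, the components of $\pi_k$ and $\pi_{k+1}$ agree in every coordinate direction tangent to $F_k$.

Admissibility says that $(z_k)$ is a critical point of

$$\sum_k(y_k-y_{k-1})\cdot a^{-1}(y_k-y_{k-1})/t_k$$

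on $F_0\times\dots\times F_m$. Since $y_0$ is fixed, this function is strictly convex. So $(z_k)$ is its unique minimizer, also on the closure of the product.

Replace each $t_k$ by $\varepsilon t_k$ in (8), and normalize the integrand to a probability measure $\nu_\varepsilon$. By (3), $\nu_\varepsilon$ converges to the point mass at $(z_k)$ as $\varepsilon\to0$. The equality $I=\tilde I$ reads

$$\int\prod_k\frac{\tilde p_{\varepsilon t_k}(y_{k-1},y_k)}{p_{\varepsilon t_k}(y_{k-1},y_k)}\,d\nu_\varepsilon=1.\tag{10}$$

With $\eta=\tilde\omega-\omega$, the limit of (10) is

$$\int_\Gamma\eta=0\quad\text{for every admissible }\Gamma.\tag{11}$$

There are many admissible polygons. Let $G$ be a closed face of dimension at least two, with relative boundary $\partial G$. Call a chord $[z,z^*]$ with $z,z^*\in\partial G$ *regular* if $\pi=a^{-1}(z^*-z)$ has a non-zero component in every coordinate direction tangent to $G$. This excludes only finitely many hyperplanes of directions. Every chord through the relative interior of $G$ is therefore a limit of regular chords.

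*Every regular chord is a side of an admissible polygon whose other sides lie in $\partial G$.* To see this, give the chord duration one, and let $F$ be the face containing $z^*$. If $F$ is not a vertex, there is a unique velocity $u$ tangent to $F$ such that $a^{-1}u$ and $\pi$ have the same components along $F$. This is because principal submatrices of $a^{-1}$ are invertible. Regularity gives $u\ne0$.

Move with velocity $u$ until the boundary of $F$ is reached. The new point lies in a face of lower dimension, along which the momentum still agrees with $\pi$. Repeat until a vertex is reached. The same construction, run backwards from $z$, completes the polygon.

*Step 4: the curl of $\eta$ vanishes.* We use the following uniqueness property of the Radon transform. A bounded, compactly supported function on a plane vanishes almost everywhere if its integrals over all half-planes vanish.

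We show by induction on the dimension that, on every closed face, $\eta$ has a primitive that vanishes at the vertices of that face. For an edge this is (11), with the edge itself as the polygon.

Let $G$ have dimension at least two. The primitives on its boundary faces agree where these faces meet, since each intersection is connected and contains a vertex. They define a continuous function $\psi$ on $\partial G$. Step 3 and (11) give

$$\int_{[z,z^*]}\eta=\psi(z^*)-\psi(z)\tag{12}$$

for regular chords. By continuity, (12) holds for every chord through the interior. For chords contained in $\partial G$ it holds by the induction hypothesis.

Intersect $G$ with a two-dimensional plane through its interior, and then with a half-plane. The result is a convex polygon whose corners lie in $\partial G$. By (12) and Stokes' theorem, $d\eta$ integrates to zero over it. The Radon property shows that $d\eta$ vanishes on each such planar section, and hence on $G$.

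So $\eta$ has a primitive on $G$. By the case of edges, this primitive takes the same value at all vertices, and we normalize that value to zero. The induction is complete.

It follows that $d\eta=0$ on $\mathbb R^d$. Thus $\eta=d\psi$ for a smooth function $\psi$ on $\mathbb R^d$ that vanishes at all vertices.

*Step 5: the drifts agree.* Lemma 1 now gives $h=\tilde h$. The integrals of $\eta$ cancel in (10), whose integrand becomes

$$\exp\Big(-\varepsilon\sum_kt_k\bar V(y_{k-1},y_k)+O(\varepsilon^{3/2})\Big).$$

Subtract one from (10), divide by $\varepsilon$, and let $\varepsilon\to0$. This gives $\sum_kt_k\bar V(z_{k-1},z_k)=0$ for every admissible polygon.

Suppose that $V=0$ on $\partial G$. By Step 3, $V$ then integrates to zero along every regular chord of $G$, and by continuity along every chord. The Radon property, applied to planar sections, gives $V=0$ on $G$. Starting from (9), induction on the dimension yields $V=0$ on $\mathbb R^d$.

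Since $\tilde b=b+a\nabla\psi$, definition (2) gives

$$0=\tilde q-q=e^{-\psi}Le^{\psi}.$$

Thus $e^{\psi(X_t)}$ is a positive local martingale, and it converges almost surely as $t\to\infty$. Its increments over $[t,t+1]$ tend to zero. By stationarity their law does not depend on $t$, so $\psi(X_1)=\psi(X_0)$ almost surely. The pair $(X_0,X_1)$ has a positive density. Hence $\psi$ is constant, and $b=\tilde b$. ∎

### D. Estimation from one record

Theorem 1 leads to an estimator that uses only counts of label patterns. Fix the bins and $\tau$. Enumerate all finite words of labels so that the $k$-th word has length at most $k$. Let $f_k(\theta)$ be its probability in the system $\theta$. Let $\hat f_k$ be the number of its occurrences in a record of $N$ labels, divided by $N$. Put $\|f\|=\sum_k2^{-k}|f_k|$.

Let $\mathcal K$ be a family of systems with detailed balance on which the label law is injective. Assume that $\mathcal K$ is compact for locally uniform convergence of $a,b$ together with $L^1$ convergence of $w$.

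Corollary 1 supplies infinite-dimensional families of this kind. For example, let $d\ge2$, use two thresholds per axis, and take $w\propto e^{-|x|^2-\phi}$ and $a=e^{\chi}\mathrm{Id}$. Here $\phi$ and $\chi$ range over all smooth functions obeying prescribed bounds on their values and on their derivatives of each order.

**Proposition 1.** *Let $\theta\in\mathcal K$ be the true system, and let $\hat\theta_N$ be a measurable minimizer of $\|\hat f-f(\cdot)\|$ over $\mathcal K$.*

*(i) Almost surely, $\hat\theta_N\to\theta$. In particular, both coefficients converge locally uniformly.*

*(ii) Suppose that $\mathcal K$ is parametrized homeomorphically by a closed ball in $\mathbb R^p$, that each $f_k$ is $C^1$, and that each system has a spectral gap. Then $|\hat\theta_N-\theta|=O_P(N^{-1/2})$ for all $\theta$ in an open dense set.*

*Proof.* Locally uniform convergence of the coefficients implies weak convergence of the path laws when the limiting martingale problem is well posed [20, Theorem 11.1.4]. Bin boundaries have probability zero, so $f$ is continuous on $\mathcal K$. Being injective on a compact set, it has a continuous inverse. Moreover,

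$$\|f(\hat\theta_N)-f(\theta)\|\le2\|\hat f-f(\theta)\|.\tag{13}$$

The right-hand side tends to zero by the ergodic theorem. This proves (i).

For (ii), consider the open set of interior parameters at which the gradients of the $f_k$ span $\mathbb R^p$. Suppose it is not dense. On some open set their maximal rank is then $r<p$. Near a point of that rank, choose $r$ of the functions with independent gradients. Every $f_k$ is constant along their local level manifolds, which have positive dimension. This contradicts injectivity.

At a parameter of full rank, $|\theta'-\theta|\le C\|f(\theta')-f(\theta)\|$ for nearby $\theta'$. The spectral gap gives $\operatorname{Var}\hat f_k\le Ck/N$, and the bias of $\hat f_k$ is at most $k/N$. So the right-hand side of (13) has expectation $O(N^{-1/2})$. Together with (i), this proves (ii). ∎

## IV. APPLICATIONS OF THE RESULTS

The examples are treated analytically. The first, third and fourth are of the types considered in [1]. The first three also show which restrictions are necessary.

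### A. First example

Consider the noisy pitchfork bifurcation

$$dX=(\epsilon X-X^3)\,dt+\sigma\,dW .$$

Suppose that only the sign of $X$ is recorded, at an arbitrary interval $\tau$. By (4), the sign law determines the drift, among all systems with additive noise, up to the unit in which $X$ is measured. No polynomial form is assumed. A known $\sigma$ or a second threshold fixes the unit, and the drift is then determined on the whole line.

The exception for $d=1$ in Corollary 1 is necessary. A diffeomorphism supported inside one bin produces a system with multiplicative noise and the same labels. For $d\ge2$, every non-trivial deformation of this kind destroys the isotropy of the noise.

### B. Second example

For the linear equation $dX=-\lambda X\,dt+\sigma\,dW$, the arcsine law [7] gives

$$\mathbb P(X_0X_\tau>0)=\tfrac12+\tfrac1\pi\arcsin e^{-\lambda\tau}.$$

The signs determine $\lambda$ and are independent of $\sigma$. So the scale factors in (4) do occur. Two independent equations of this type also show that an axis without a threshold can remain completely undetermined.

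For nonlinear drifts, no fixed word length is sufficient. Take finitely many bins, and let $K$ be the number of words of some given length. Choose linearly independent functions $\phi_0,\dots,\phi_K\in C_c^\infty(\mathbb R^d)$, and put

$$a=\mathrm{Id},\qquad b_\theta(x)=-x+\sum_{j=0}^K\theta_j\nabla\phi_j(x),\qquad|\theta|=1 .$$

The word probabilities define a continuous map from the $K$-sphere to $\mathbb R^K$. By the Borsuk–Ulam theorem, they agree for some pair $\theta,-\theta$, although the drifts differ. In particular, the two-time histogram used in [1] cannot determine the dynamics when the bins and the interval are fixed. By Corollary 1, some longer word distinguishes the two systems.

### C. Third example

Write the noisy Hopf normal form as

$$dZ=\big[(\epsilon+i\Omega)Z+(\mu+i\nu)|Z|^2Z\big]dt+\sigma\,dW,\qquad\mu<0,$$

where $W$ is a planar Brownian motion. Its invariant density is proportional to $\exp\big((\epsilon|z|^2+\mu|z|^4/2)/\sigma^2\big)$. Detailed balance fails unless $\Omega=\nu=0$. By Theorem 2, the rounded process determines $\sigma$ and the entire drift field. This remains true when the limit cycle lies inside a single bin.

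The process $e^{2\pi it/\tau}Z_t$ solves the same equation with $\Omega$ replaced by $\Omega+2\pi/\tau$. It coincides with $Z$ at all multiples of $\tau$, which is the classical aliasing effect [21]. One sampling interval therefore cannot suffice in Theorem 2, and detailed balance cannot be omitted from Theorem 1 or Corollary 1.

### D. Fourth example

Consider the codimension-two system

$$dx=y\,dt+\sigma\,dW_1,\qquad dy=(\epsilon x+\alpha y-x^3-x^2y)\,dt+\sigma\,dW_2 .$$

Its drift is not a gradient, so detailed balance fails. Put $z=y+x^3/3-\alpha x$ and $\mathcal V=x^4/4+z^2/2-xz$. Then $\mathcal V\to\infty$ at infinity, while

$$L\mathcal V=-\tfrac13x^6+\tfrac13x^3z-z^2+O(1+x^4+|xz|)\longrightarrow-\infty .$$

Khasminskii's criterion [22] gives non-explosion and an invariant probability measure. Theorem 2 therefore applies: for any rounding lattice, the label process distinguishes this system from every other system with additive noise.

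## V. SUMMARY AND OUTLOOK

Under detailed balance, the histogram approach of [1] needs neither small bins nor a small sampling interval, once longer label patterns are counted. The label law determines the system exactly up to bin-preserving coordinate changes. For additive noise, and for isotropic noise in two or more dimensions, three bins per axis determine the coefficients themselves. A minimum-distance estimator recovers them consistently on compact families. For irreversible systems with additive noise, the limit of small bins is still unnecessary, while a single sampling interval is insufficient.

Two questions remain open. Irreversible systems with multiplicative noise are not covered by either theorem. Also, no nonparametric convergence rate is proved. The arguments use unique continuation and very rare label patterns, so resolving fine structure inside a bin may require extremely long records.
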